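\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\s}{\circ}
\newcommand{\la}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\tp}{{}^t\!}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\bepf}{\noindent\textit{Proof.-} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Contractions of Courant algebroids and Lie bialgebroids\\ by arbitrary tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Contractions of Courant algebroids by $(1,1)$-tensors are studied with no
compatibility assumed between the tensor and the pairing. Where the anchor is
nonzero, the Jacobi identity alone leaves only two kinds of tensors. This gives
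an explicit description of all weak Nijenhuis tensors of exact Courant
algebroids. For Lie bialgebroids, the contraction theorem of Cari\~nena,
Grabowski and Marmo is shown to need a further condition. It is replaced by a
necessary and sufficient criterion, which extends to tensors that are not paired.

\bigskip\noindent
\textit{\textbf{MSC 2020:} Primary 53D17; Secondary 17A32, 17B62, 53D18.}

\medskip\noindent
\textit{\textbf{Key words:} weak Nijenhuis tensor, Courant algebroid, Lie
bialgebroid, Courant-Jacobi algebroid, Poisson quasi-Nijenhuis structure.}
\end{abstract}

\section{Introduction}
This paper takes up the theory of contractions of Cari\~nena, Grabowski and
Marmo \cite{CGM}. A $(1,1)$-tensor $N$ on a Courant algebroid
$(A,\s,\la\cdot,\cdot\ran,\rho)$ over $M$ has a \textit{contracted product} and
a \textit{torsion},
$$u\s_Nv=Nu\s v+u\s Nv-N(u\s v),\qquad T_N(u,v)=Nu\s Nv-N(u\s_Nv).$$
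It is \textit{weak Nijenhuis} if $\s_N$ is again a Leibniz product, and
\textit{paired} if $N+N^*=\lambda I$ with $\lambda\in\R$. It is \textit{outer
Nijenhuis} for a Dirac subbundle if the sections of that subbundle are closed
under $\s_N$ and $T_N$ vanishes on them. A \textit{Lie bialgebroid-Nijenhuis
structure} is a paired tensor
\begin{equation}\label{paired}
N=\begin{pmatrix}\frac\lambda2I+N_0&\Lambda\\ \Omega&\frac\lambda2I-\tp N_0\end{pmatrix}
\end{equation}
on the double $E\oplus E^*$ of a Lie bialgebroid which is outer Nijenhuis for
$E$ and $E^*$. Theorem 7 of \cite{CGM} asserts that such a tensor is weak
Nijenhuis and contracts $(E,E^*)$ to a Lie bialgebroid. Theorems 9 and 10 there
describe these tensors, the latter for $(\sT M,\sT^*M)$.

The later work on such contractions that we know keeps the compatibility with
the pairing. Grabowski \cite{G} and Kosmann-Schwarzbach \cite{KS} expressed the
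weak Nijenhuis condition for skew-symmetric $N$ through the graded Poisson
bracket. The latter paper also treats doubles, for block diagonal $N$ with
scalar square and for trivial Lie bialgebroids. Sti\'enon and Xu \cite{SX}
related the contractions of $\sT M\oplus\sT^*M$ to Poisson quasi-Nijenhuis
structures, and this was extended to Lie algebroids and to twisted brackets in
\cite{CNN,A}. For Lie bialgebras and block diagonal $N$, Ravanpak \cite{Ra} gave
a criterion under the assumption that contracting only one of the two brackets
already yields a Lie bialgebra.

We drop the assumption that $N$ is paired. Theorem \ref{dich} shows that, where
$\rho\neq0$, the Jacobi identity forces one of two things. Either
$N+N^*=\lambda I$ for a \textit{function} $\lambda$, or $N$ is scalar on the
image of $\rho^*$ and $\s_N$ preserves a contracted pairing. For exact Courant
algebroids this leads to explicit equations for all weak Nijenhuis tensors, with
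no hypothesis on $N$ or on $M$ (Theorem \ref{exact}). Near generic points, all
the resulting products are limits of products isomorphic to the original one
(Theorem \ref{limit}).

For Lie bialgebroids we compute the Jacobiator of $\s_N$ and obtain a necessary
and sufficient condition for it to vanish (Theorem \ref{main}). For a Lie
bialgebroid-Nijenhuis structure, with anchor nonzero on a dense set, the
condition says that the differential of $E^*$ is a derivation of the bracket of
$E$ contracted by $N_0^2+\Lambda\Omega$. This is not automatic, so Theorem 7 of
\cite{CGM} is false as stated: its proof leaves out the Jacobi identity for
mixed arguments. When the anchor has generic rank at least two, we determine
exactly the Lie bialgebroids for which that theorem holds (Theorem
\ref{rigid}). They include the one in Theorem 10 of \cite{CGM}.

\section{Contractions of Courant algebroids. The two kinds of tensors}
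We use Courant algebroids in the Leibniz form \cite{Ro,CGM}. Put $L_uv=u\s v$,
$\la Df,u\ran=\rho(u)f$, and $(u\wedge v)w=\la u,w\ran v-\la v,w\ran u$. The
operators $L_u$ preserve the pairing, $\rho$ is a morphism of brackets, and
\begin{gather*}
[L_u,L_v]=L_{u\s v},\qquad u\s v+v\s u=D\la u,v\ran,\qquad
L_{fu}=fL_u+u\wedge Df,\\
L_{Df}=0,\qquad \rho D=0,\qquad L_uDf=D(\rho(u)f).
\end{gather*}
For a tensor $K$ we write $u\cdot K=[L_u,K]$, so that
$u\s_Nv=L_{Nu}v+(u\cdot N)v$.

For a bilinear operation $T$ on $Sec(A)$ put $T_u=T(u,\cdot)$. Its Leibniz
coboundary, as an operator on the third argument, is
\begin{equation}\label{delta}
\delta T(u,v)=[L_u,T_v]-[L_v,T_u]-T_{u\s v}-L_{T(u,v)}.
\end{equation}
By \cite[Lemma 1 and Theorem 1]{CGM}, $\delta(\s_K)=0$ for every tensor $K$, and
$N$ is weak Nijenhuis if and only if $\delta T_N=0$. The last condition is
local, and it suffices to check it on a dense open set.

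Let $\Delta=N+N^*$. The symmetric part of $\s_N$ is
\begin{equation}\label{sym}
s(v,w)=v\s_Nw+w\s_Nv=D\la\Delta v,w\ran-ND\la v,w\ran .
\end{equation}
For every symmetric tensor $G$ we have
\begin{equation}\label{inv}
\rho(Nu)\la Gv,w\ran-\la G(u\s_Nv),w\ran-\la Gv,u\s_Nw\ran=\la(\ell^N_uG)v,w\ran,
\end{equation}
where $\ell^N_uG=(Nu)\cdot G-G(u\cdot N)-(u\cdot N^*)G$. In particular
$\ell_u^NI=-u\cdot\Delta$.

\medskip\noindent
\textbf{Definition 1.} The tensor $N$ is \textit{of the first kind} if
$\Delta=\lambda I$ for a function $\lambda$. It is \textit{of the second kind}
if there is a function $c$ such that $Dc=0$, $ND=cD$, and the \textit{contracted
pairing}
$$\la u,v\ran_N=\la Nu,v\ran+\la u,Nv\ran-c\la u,v\ran$$
is invariant under $\s_N$, i.e. $\ell^N_u(\Delta-cI)=0$ for all $u$.

\begin{theo}\label{dich}
Let $N$ be a weak Nijenhuis tensor on any Courant algebroid. Let $U$ be the open
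set where $\rho\ne0$ and $N+N^*$ is not a multiple of the identity. Then $N$ is
of the second kind on $U$.
\end{theo}
\bepf We work near a point of $U$. The forms $\la\cdot,\cdot\ran$ and
$\la\Delta\cdot,\cdot\ran$ are pointwise independent, so there are sections
$v_i,w_i$ with $\sum\la v_i,w_i\ran=0$ and $\sum\la\Delta v_i,w_i\ran=1$. By
(\ref{sym}), $Df=\sum s(fv_i,w_i)$. In a Leibniz algebra symmetrized products
act trivially from the left. Since $Df\cdot N=0$, we get $L_{NDf}=0$ for all
$f$. Taking $f=g^2$ gives $NDg\wedge Dg=0$. Thus every nonzero vector in the
image of $\rho^*$ is an eigenvector of $N$, and $ND=cD$ for a unique smooth
function $c$.

We show next that $\theta=Dc$ vanishes. If $\alpha$ is a combination of sections
$Df$ with functions as coefficients, then
$u\s_N\alpha=L_{Nu}\alpha+\la\theta,u\ran\alpha$. Also
$N^*\theta+c\theta=\Delta\theta$. Put
$$h=\la v,w\ran,\quad k=\la\Delta v,w\ran,\quad p=\la(u\cdot\Delta)v,w\ran,\quad
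q=-\la(\ell_u^N\Delta)v,w\ran,$$
so that $s(v,w)=Dk-cDh$. The Jacobi identity gives
$u\s_Ns(v,w)=s(u\s_Nv,w)+s(v,u\s_Nw)$, which by (\ref{inv}) reads
\begin{equation}\label{a1}
\la\theta,u\ran Dk-\la\Delta\theta,u\ran Dh=Dq-cDp.
\end{equation}
The functions $h,k,p,q$ are $C^\infty(M)$-linear in $v$. Replacing $v$ by $gv$,
where $Dg\ne0$, we obtain
\begin{equation}\label{a2}
\la\theta,u\ran k-\la\Delta\theta,u\ran h=q-cp.
\end{equation}
Applying $D$ to (\ref{a2}) and subtracting (\ref{a1}) gives
$kD\la\theta,u\ran-hD\la\Delta\theta,u\ran+p\,\theta=0$. Replacing $u$ by $cu$
in this identity, we find
$$\big(k\la\theta,u\ran-h\la\Delta\theta,u\ran+\la[u\wedge\theta,\Delta]v,w\ran\big)\theta=0.$$
For $v=w=u$ the third term is twice the sum of the first two. Hence, at a point
where $\theta\neq0$,
$$\la\Delta u,u\ran\la\theta,u\ran=\la u,u\ran\la\Delta\theta,u\ran\quad\text{for all }u.$$
If $A$ has rank at least three, the polynomial $\la u,u\ran$ is irreducible, so
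it divides $\la\Delta u,u\ran$. Otherwise $A$ has rank two, because $\theta$ is
isotropic. Then $\la\Delta u,u\ran$ vanishes on both isotropic lines: on
$\R\theta$ because $N\theta=c\theta$, and on the other one by the displayed
identity. In both cases $\Delta$ is scalar, which is excluded on $U$.

Therefore $\theta=0$. Now (\ref{a2}) becomes $q=cp$, that is,
$\ell^N_u(\Delta-cI)=0$. \epf

\noindent
\textbf{Remark.} The condition $\rho\ne0$ cannot be dropped. On
$\mathfrak{so}(3)$ with its standard orthonormal basis, $N=\mathrm{diag}(1,2,3)$
gives the Lie bracket $e_2\s_Ne_3=4e_1$, $e_3\s_Ne_1=2e_2$, $e_1\s_Ne_2=0$. An
invariant diagonal form must vanish on $e_1$ and $e_2$, so $N$ is of neither
kind.

\medskip
The two kinds can be treated together, because their torsions fail to be
skew-symmetric in the same way.

\medskip\noindent
\textbf{Definition 2.} Let $Q$ be a symmetric tensor and $z\in Sec(A)$. A
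bilinear operation $T$, which is $C^\infty(M)$-linear in its second argument,
\textit{has symbol} $(Q,z)$ if
\begin{align}
T(u,v)+T(v,u)&=D\la Qu,v\ran-QD\la u,v\ran-\la u,v\ran z,\label{S1}\\
T_u+T_u^*&=u\cdot Q-\la z,u\ran I.\label{S2}
\end{align}
The right-hand sides are unchanged when $(Q,z)$ is replaced by $(Q+fI,z+Df)$.
From (\ref{S1}) we get
\begin{equation}\label{S3}
T(fu,v)-fT(u,v)=\la Qu,v\ran Df-\la u,v\ran QDf.
\end{equation}
For the torsion of a skew-symmetric tensor, identities of this form appear in
\cite[Section 3.2]{KS}; see also \cite[Theorem 5]{CGM}.

\begin{lem}\label{symbol}
{\rm(a)} If $N$ is of the first kind, then $T_N$ has symbol $(N^*N,ND\lambda)$.

\noindent{\rm(b)} Suppose $Dc=0$ and $ND=cD$. Put $Q=(N-cI)^*(N-cI)$ and $z=0$.
Then $T_N$ satisfies (\ref{S1}), and it satisfies (\ref{S2}) if and only if the
contracted pairing is invariant.
\end{lem}
\bepf For any $N$ and $T=T_N$ we have $T_u=(Nu)\cdot N-N(u\cdot N)$, and
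$$T(u,v)+T(v,u)=D\la Nu,Nv\ran-Ns(u,v),\qquad T_u+T_u^*=u\cdot(N^*N)+\ell^N_u\Delta.$$
In case (a), $s(u,v)=N^*D\la u,v\ran+\la u,v\ran D\lambda$, $NN^*=N^*N$, and
$\ell^N_u\Delta=-\la ND\lambda,u\ran I$. In case (b), multiplication by $c$
commutes with $\s$ in both arguments, so $N'=N-cI$ has the same torsion as $N$.
Apply the two formulas to $N'$, using $N'D=0$ and
$\ell_u^{N'}(N'+N'^*)=\ell^N_u(\Delta-cI)$. \epf

The next lemma is modelled on the tensoriality of the Jacobiator of a
pre-Courant algebroid (cf. \cite{LSX}).

\begin{lem}\label{four}
Let $T$ have symbol $(Q,z)$ and put $J=\delta T$. If $J=0$, then $\rho T=0$ and
$L_z=0$. If $\rho T=0$ and $L_z=0$, then $\la J(u,v)w,y\ran$ is a $4$-form on
$A$, and it vanishes when one argument lies in the image of $\rho^*$. In all
cases,
\begin{equation}\label{J3}
J(u,fv)w=fJ(u,v)w+\big((T_u^*Df)\wedge v\big)w .
\end{equation}
\end{lem}
\bepf The first three terms of (\ref{delta}) are tensors, so
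\begin{equation}\label{J1}
J(u,v)(fw)=fJ(u,v)w-\rho(T(u,v))(f)\,w.
\end{equation}
Let $\sigma$ be the right-hand side of (\ref{S1}), and let $h=\la v,w\ran$. By
(\ref{delta}),
\begin{align*}
J(u,v)w+J(u,w)v={}&u\s\sigma(v,w)-\sigma(u\s v,w)-\sigma(v,u\s w)\\
&-D\la(T_u+T_u^*)v,w\ran+T_uDh.
\end{align*}
The first line on the right equals
$D\la(u\cdot Q)v,w\ran-(u\cdot Q)Dh-h\,u\s z$. With (\ref{S2}) this gives
\begin{equation}\label{J2}
J(u,v)w+J(u,w)v=h\,z\s u-T_u^*Dh.
\end{equation}
The first assertion and (\ref{J3}) follow from (\ref{J1}) and (\ref{J2}).

Assume now that $\rho T=0$, i.e. $T_u^*D=0$, and that $L_z=0$. By (\ref{J2}) we
have skew-symmetry in $(v,w)$. The operator $L_{T(u,v)}$ is a skew-symmetric
tensor, so (\ref{S2}) gives
$$J(u,v)+J(u,v)^*=\big(\rho(v)\la z,u\ran-\rho(u)\la z,v\ran+\la z,u\s v\ran\big)I
=\la z\s u,v\ran I=0.$$
Next, (\ref{S2}) gives $T_vDf=(v\cdot Q)Df-\la z,v\ran Df$, and then (\ref{S1})
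gives $T_{Df}=L_{QDf}+z\wedge Df$. With $f=\la u,u\ran$ we get
$$2J(u,u)=-T_{Df}+L_{QDf}+L_{fz}=fL_z=0.$$
Thus $\la J(u,v)w,y\ran$ is totally skew-symmetric and $C^\infty(M)$-linear in
$y$, so it is a $4$-form. Finally, $\rho$ annihilates every term of $J(u,v)w$.
\epf

\section{Contractions of the Courant bracket}
A Courant algebroid is \textit{exact} if its rank is $2\dim M$ and its anchor is
onto. By \v Severa's theorem \cite{Se}, it is isomorphic to $\sT M\oplus\sT^*M$
with
\begin{equation}\label{Cou}
(X+\xi)\s(Y+\eta)=[X,Y]+\Ll_X\eta-i_Yd\xi+H(X,Y,\cdot),
\end{equation}
where $H$ is a closed $3$-form, and cohomologous forms give isomorphic
algebroids. We regard bilinear forms and bivectors as maps by inserting the first
argument. For $K:\sT M\to\sT M$, let $i_K$ be the corresponding derivation of
forms. For a bivector $\Lambda$ put
$$C_X(\Lambda,K)=\Ll_{KX}\Lambda-K(\Ll_X\Lambda)+\Lambda(\Ll_X\tp K).$$
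We have $(C_{fX}-fC_X)\eta=\eta(X)(K\Lambda-\Lambda\,\tp K)df$. The vanishing of
$C_X(\Lambda,K)$ for all $X$ is the \textit{compatibility} of $\Lambda$ and $K$
in the sense of Magri and Morosi \cite{MM,KSM}. We write $\Alt$ for the
projection onto skew-symmetric multilinear maps.

\begin{lem}\label{three}
Let $T$ have symbol $(Q,z)$ for the product (\ref{Cou}), and let
$R:\sT M\to\sT M$ be the upper left block of $Q$. Then $\delta T=0$ if and only
if $\rho T=0$, $z$ is a closed $1$-form, and $d\tau=z\wedge H$. Here
$$\tau=\Alt\big(\la T(\cdot,\cdot),\cdot\ran|_{\sT M}\big)+\tfrac13i_RH,$$
which is a $3$-form under the first two conditions.
\end{lem}
\bepf We have $L_z=0$ exactly when $z$ is a closed $1$-form. By Lemma \ref{four}
we may therefore assume $\rho T=0$ and, locally, $z=df$. By (\ref{S3}),
$\rho QD=0$, so $Q$ is lower triangular, with a symmetric lower left block $g$.
Put
$$K=\begin{pmatrix}0&0\\ \frac12g&\tp R-fI\end{pmatrix}.$$
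Since $\rho K=0$ and $K+K^*=Q-fI$, the operation $\s_K$ has symbol $(Q-fI,0)$,
as does $T$. Hence $\la T(u,v)-u\s_Kv,w\ran$ is totally skew-symmetric. It
vanishes for $w\in\sT^*M$, so it is a $3$-form $\tau'$ on $M$. Since
$\delta(\s_K)=0$, evaluating (\ref{delta}) on coordinate vector fields shows that
the $4$-form of Lemma \ref{four} is $d\tau'$.

For $G:\sT M\to\sT^*M$ put
$$\partial G(X,Y)=\Ll_X(GY)-i_Yd(GX)-G[X,Y].$$
Then $\partial G=dG$ if $G$ is skew-symmetric, and $\Alt\partial G=d\Alt G$ in
general. We have $X\s_KY=\frac12\partial g(X,Y)-(\tp R-fI)H(X,Y,\cdot)$.
Applying $\Alt$ gives $\tau'=\tau-fH$, so $d\tau'=d\tau-z\wedge H$. \epf

\begin{theo}\label{exact}
Let
$$N=\begin{pmatrix}N_0&\Lambda\\ \Omega&N_1\end{pmatrix}$$
be an arbitrary $(1,1)$-tensor on $\sT M\oplus\sT^*M$, and let $U$ be the open
set where $N+N^*$ is not scalar. Then $N$ is weak Nijenhuis for (\ref{Cou}) if
and only if {\rm(I)} holds on the interior of $M\setminus U$ and {\rm(II)} holds
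on $U$.

\smallskip\noindent
{\rm(I)} $\Lambda$ is a Poisson bivector, $\Omega$ is a $2$-form,
$N_1=\lambda I-\tp N_0$ for a function $\lambda$, and
\begin{gather}
C_X(\Lambda,N_0)=X(\lambda)\Lambda+\Lambda(i_XH)\Lambda,\label{I1}\\
T_{N_0}(X,Y)=\Lambda\phi(X,Y,\cdot)-N_0\Lambda H(X,Y,\cdot),\label{I2}\\
\Lambda d\lambda=0,\qquad d(\tp N_0\,d\lambda)=0,\label{I3}\\
d(i_{N_0}d\Omega+H_2-\lambda\phi)=(\lambda\,d\lambda-\tp N_0\,d\lambda)\wedge H.\label{I4}
\end{gather}
Here $\phi=d\Omega+i_{N_0}H-\lambda H$, and $H_2(X,Y,Z)$ is the cyclic sum of
$H(N_0X,N_0Y,Z)$.

\smallskip\noindent
{\rm(II)} $\Lambda=0$, $N_1=cI$ with $c$ locally constant, $n=N_0-cI$ is a
Nijenhuis tensor, and
\begin{equation}\label{II}
t(X,Y,Z)+t(X,Z,Y)=(\Ll_Xg)(Y,Z),\qquad d\Alt t=0.
\end{equation}
Here $g(X,Y)=\Omega(X,nY)+\Omega(Y,nX)$ and
$$t(X,Y,\cdot)=\Ll_{nX}(\Omega Y)-i_{nY}d(\Omega X)-\Omega[X,Y]_n+H(nX,nY,\cdot).$$
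\end{theo}
\bepf The union of the two open sets is dense, so we may treat them separately.

On $U$, Theorem \ref{dich} forces $\Lambda=0$ and $N_1=cI$ with $dc=0$. For such
tensors
$$T_N(X+\xi,Y+\eta)=T_n(X,Y)+t(X,Y,\cdot),$$
and the only nonzero block of the tensor $Q$ of Lemma \ref{symbol}(b) is $g$.
Thus $\rho T_N=0$ means $T_n=0$. Given this, (\ref{S2}) is the first equation in
(\ref{II}), which is necessary by Theorem \ref{dich} and Lemma \ref{symbol}(b).
Lemma \ref{three}, with $R=0$ and $z=0$, now gives (II).

On the interior of $M\setminus U$ the tensor is of the first kind. So $\Lambda$
and $\Omega$ are skew-symmetric, $N_1=\lambda I-\tp N_0$, and
$$R=\lambda N_0-N_0^2-\Lambda\Omega,\qquad
z=\Lambda d\lambda+\lambda\,d\lambda-\tp N_0\,d\lambda.$$
Condition (\ref{I3}) says that $z$ is a closed $1$-form. From (\ref{Cou}),
\begin{align*}
\xi\s_N\eta&=\Ll_{\Lambda\xi}\eta-i_{\Lambda\eta}d\xi,\\
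X\s_N\eta&=(\Ll_X\Lambda)\eta+\Ll_{N_0X}\eta+(\Ll_XN_1)\eta+H(X,\Lambda\eta,\cdot),\\
X\s_NY&=[X,Y]_{N_0}-\Lambda H(X,Y,\cdot)+\phi(X,Y,\cdot).
\end{align*}
Therefore $\rho T_N(\xi,\eta)=0$ says that $\Lambda$ is Poisson,
$\rho T_N(X,\eta)=0$ is (\ref{I1}), and $\rho T_N(X,Y)=0$ is (\ref{I2}). By
(\ref{S3}), condition (\ref{I1}) implies $\rho QD=0$. Then $\rho T_N(\eta,X)=0$
follows from (\ref{S1}) and (\ref{I3}).

It remains to compute $\tau$. The cotangent part of $T_N(X,Y)$ is
\begin{multline*}
d\Omega(N_0X,Y,\cdot)+d\Omega(X,N_0Y,\cdot)-\partial(\Omega N_0)(X,Y)\\
+H(N_0X,N_0Y,\cdot)+\Omega\Lambda H(X,Y,\cdot)-N_1\phi(X,Y,\cdot).
\end{multline*}
Hence, modulo exact forms,
$$3\tau\equiv2i_{N_0}d\Omega+H_2+i_{\Lambda\Omega}H-3\lambda\phi+i_{N_0}\phi+i_RH.$$
Since $i_{N_0}i_{N_0}H=i_{N_0^2}H+2H_2$, the right-hand side equals
$3(i_{N_0}d\Omega+H_2-\lambda\phi)$. So $d\tau=z\wedge H$ is (\ref{I4}). \epf

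For constant $\lambda$, system (I) describes, up to conventions, the Poisson
quasi-Nijenhuis structures with background that occur in \cite{SX,A}. If
moreover $H=0$ and $d\Omega=0$, it says that $(\Lambda,N_0)$ is
Poisson-Nijenhuis, which covers the tensors of \cite[Theorem 10]{CGM}. The
theorem also shows that a weak Nijenhuis tensor is automatically paired when $M$
is connected and $\Lambda$ is invertible on a dense set.

\medskip\noindent
\textbf{Examples.} Let $H=0$.

\smallskip\noindent
\textbf{1.} For $\Lambda=0$ and $\Omega=0$, system (I) says that $N_0$ is
Nijenhuis and that $\lambda$ is a conservation law of $N_0$, i.e.
$d(\tp N_0\,d\lambda)=0$.

\smallskip\noindent
\textbf{2.} On $\R^3$ with coordinates $(x,y,r)$, take
$\Lambda=e^r\partial_x\wedge\partial_y$, $N_0=\partial_r\otimes dr$, $\lambda=r$
and $\Omega=0$. Since $N_0\Lambda=0=\Lambda\,\tp N_0$, equation (\ref{I1}) can
be checked on coordinate fields, and (I) holds. Thus $N$ is weak Nijenhuis,
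although $\Lambda$ and $N_0$ are not compatible.

\smallskip\noindent
\textbf{3.} Let $h$ be a metric with Levi-Civita connection $\nabla$, and let
$n$ be a Nijenhuis tensor with $(\nabla_Xn)Y=(\nabla_Yn)X$. For $\Omega=hn$ we
get $g=2h(n\cdot,n\cdot)$ and $t(X,Y,Z)=2h(\nabla_Z(nX),nY)$. The identity
$\nabla_Z(nX)=\nabla_X(nZ)-n[X,Z]$ gives (\ref{II}), with $\Alt t=0$.

\medskip
In \cite{CGM} the word `contraction' is applied to weak Nijenhuis tensors only
heuristically, for want of a limit procedure. In the exact case there is one.

\begin{theo}\label{limit}
A tensor $N$ on an exact Courant algebroid is weak Nijenhuis if and only if
every point of some dense open set has a neighbourhood on which, for all small
$\varepsilon>0$, there is a vector bundle automorphism $\Phi_\varepsilon$ with
$$\Phi_\varepsilon^{-1}(\Phi_\varepsilon u\s\Phi_\varepsilon v)=u\s_Nv+\varepsilon\,u\s v.$$
\end{theo}
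\bepf Sufficiency follows by letting $\varepsilon\to0$ in the Jacobi identity.
Conversely, near each point of a dense open set, $N$ is of one kind and the
multiplicity of the eigenvalue $0$ of $N_0$ is constant. On a small ball around
such a point, $N_0+\varepsilon I$ is invertible for all small $\varepsilon>0$.
The tensor $N+\varepsilon I$ is weak Nijenhuis of the same kind. So it suffices
to show that $\s_N$ is isomorphic to $\s$ on a ball where $N_0$ is invertible.
There $\rho N$ is onto, and by \v Severa's theorem we only need a pairing which
makes $(\s_N,\rho N)$ a Courant algebroid.

For the second kind take $\la\cdot,\cdot\ran_N$. It is invariant, and it is
nondegenerate because $\Delta-cI$ is triangular with diagonal blocks $N_0$ and
$\tp N_0$. Moreover $s(v,w)=D\la v,w\ran_N$ and $\la Df,u\ran_N=\rho(Nu)f$, as
required.

For the first kind let $P_u$ be the operator $f\mapsto\rho(Nu)f+(\rho(u)\lambda)f$.
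By (\ref{sym}) and (\ref{inv}),
\begin{equation}\label{CJ}
P_u\la v,w\ran=\la u\s_Nv,w\ran+\la v,u\s_Nw\ran=\la u,s(v,w)\ran.
\end{equation}
Put $\alpha=(\tp N_0)^{-1}d\lambda$. The identity $\rho QD=0$ means
$N_0\Lambda=\Lambda\,\tp N_0$, so $\Lambda\alpha=0$ by (\ref{I3}). Hence
$N^*\alpha=d\lambda$, that is, $\rho(u)\lambda=\alpha(\rho Nu)$. By (\ref{CJ})
and the Jacobi identity, $[P_u,P_v]=P_{u\s_Nv}$, which gives $d\alpha=0$. Write
$\alpha=df$. Then (\ref{CJ}) shows that $e^f\la\cdot,\cdot\ran$ is the required
pairing. \epf

The identities (\ref{CJ}) hold on any Courant algebroid. They show that weak
Nijenhuis tensors of the first kind produce Courant-Jacobi algebroids in the
sense of \cite{GM}.

\section{Contractions of Lie bialgebroids}
Let $A=E\oplus E^*$ be the double of a Lie bialgebroid \cite{LWX,Ro}, with
anchors $a,a_*$ and differentials $d,d_*$. From now on $X,Y$ are sections of $E$
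and $\xi,\eta$ are sections of $E^*$. In block form,
$$L_X=\begin{pmatrix}\ad_X&-d_*X\\0&\Ll_X\end{pmatrix},$$
where $\Ll_X$ acts on $Sec(E^*)$ and the bivector $d_*X$ is a map $E^*\to E$.
For $R:E\to E$ and a bivector $P$ put
$$\ad_X^R=[X,\cdot]_R,\qquad\Ll^R_X=\Ll_{RX}-[\Ll_X,\tp R],\qquad
[X,P]_R=\ad^R_XP-P\Ll_X^R.$$
The failure of $d_*$ to be a derivation of $[\cdot,\cdot]_R$ is measured by
$$\F_R(X,Y)=d_*[X,Y]_R-[X,d_*Y]_R+[Y,d_*X]_R.$$
This is linear in $R$, and $\F_I=0$ is the Lie bialgebroid condition. Given a
symbol, write
$$Q=\begin{pmatrix}R&S\\S'&\tp R\end{pmatrix},\qquad z=Z+\zeta,$$
and define an operator from $Sec(E^*)$ to $Sec(E)$ by
$$W(X,Y)=[X,Z\wedge Y]+\zeta(Y)\,d_*X-\ad_XS\,\Ll_Y-(d_*X)S'(d_*Y).$$

\begin{lem}\label{block}
Let $T$ have symbol $(Q,z)$ and vanish on $E$ and on $E^*$. Then $S$ and $S'$
vanish wherever $\rho\ne0$, and the block $E^*\to E$ of $\delta T(X,Y)$ is
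$$W(X,Y)-W(Y,X)-Z\wedge[X,Y]-\F_R(X,Y).$$
\end{lem}
\bepf By (\ref{S3}), $\la S'X,Y\ran Df=0$ and $\la S\xi,\eta\ran Df=0$. This
proves the first claim.

Write $T_X\xi=\alpha_X\xi+\beta_X\xi\in E\oplus E^*$. Since $T_\xi\eta=0$,
equation (\ref{S2}) gives
$\la T_\xi X,\eta\ran=\la(\xi\cdot Q)X,\eta\ran-\la Z,\xi\ran\la X,\eta\ran$.
Substituting this in (\ref{S1}), we get
$$\la T_X\xi,\eta\ran=\la QX\s\xi-Q(X\s\xi)+(Z\wedge X)\xi,\eta\ran.$$
This determines $\alpha_X$. Since $T_XY=0$, the lower right block of (\ref{S2})
determines $\beta_X$. The result is
\begin{equation}\label{ab}
\begin{aligned}
\alpha_X&=-d_*(RX)+R\,d_*X-S\Ll_X+Z\wedge X,\\
\beta_X&=[\Ll_X,\tp R]+S'd_*X-\zeta(X)I.
\end{aligned}
\end{equation}
Let $K=\mathrm{diag}(R,0)$ and $\Psi=T-\s_K$. Then $\delta\Psi=\delta T$,
$\Psi(X,Y)=-[X,Y]_R$, and
$$\Psi_X=\begin{pmatrix}-\ad_X^R&Z\wedge X-S\Ll_X\\
0&-\Ll^R_X+S'd_*X-\zeta(X)I\end{pmatrix}.$$
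The upper right block of $[L_X,\Psi_Y]$ is therefore
$$W(X,Y)-[Y,d_*X]_R+S\Ll_Y\Ll_X,$$
and that of $-\Psi_{[X,Y]}-L_{\Psi(X,Y)}$ is
$$-Z\wedge[X,Y]+S\Ll_{[X,Y]}-d_*[X,Y]_R.$$
Insert these in (\ref{delta}) and use $[\Ll_X,\Ll_Y]=\Ll_{[X,Y]}$. \epf

If $E$ is a line bundle, then $A$ carries no nonzero $4$-forms, and Lemma
\ref{four} already decides whether $\delta T=0$. In higher rank we have the
following.

\begin{theo}\label{main}
Let $(E,E^*)$ be a Lie bialgebroid of rank at least two, and let $N$ be a
$(1,1)$-tensor on its double which is outer Nijenhuis for $E$ and $E^*$.

\smallskip\noindent
{\rm(a)} Suppose that $N$ is of the first or the second kind, with $(Q,z)$ as in
Lemma \ref{symbol}. Then $N$ is weak Nijenhuis if and only if $L_z=0$ and
\begin{equation}\label{crit}
\F_R(X,Y)=W(X,Y)-W(Y,X)-Z\wedge[X,Y]\quad\text{for all }X,Y.
\end{equation}

\noindent
{\rm(b)} Suppose that $\rho\neq0$ on a dense set, and let $U$ be as in Theorem
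\ref{dich}. Then $N$ is of the first kind on the interior $V$ of $M\setminus U$.
It is weak Nijenhuis if and only if it is of the second kind on $U$ and the
conditions in {\rm(a)} hold on $U$ and on $V$.
\end{theo}
\bepf (a) Put $T=T_N$ and $J=\delta T$. Necessity follows from Lemmas \ref{four}
and \ref{block}. Conversely, (\ref{crit}) means that
$\la J(X,Y)\xi,\eta\ran=0$ identically. The section $e=T_X^*Df$ lies in $E$,
because $T_X$ vanishes on $E$. By (\ref{J3}), $e\wedge Y=0$ for all $Y$. As the
rank is at least two, $e=0$, that is, $\rho T_X=0$.

Now (\ref{S3}) gives $\rho QD=0$, and $L_z=0$ gives $\rho z=0$. So
$\rho T(\xi,X)=0$ by (\ref{S1}). Together with $T(\xi,\eta)=0$, this shows that
$\rho T=0$. By Lemma \ref{four}, $J$ defines a $4$-form. This form vanishes when
three arguments lie in $E$, or three in $E^*$, since $T$ vanishes on these
subalgebras. Its remaining component is $\la J(X,Y)\xi,\eta\ran=0$.

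(b) The tensor $\Delta$ is scalar on a dense subset of $V$, hence on $V$. The
set $U\cup V$ is dense in $M$, so the claim follows from Theorem \ref{dich} and
(a). \epf

\begin{cor}\label{bialg}
Let (\ref{paired}) be a Lie bialgebroid-Nijenhuis structure on a Lie bialgebroid
of rank at least two. Put
$$B=N_0^2+\Lambda\Omega,\qquad S=\Lambda\,\tp N_0-N_0\Lambda,\qquad
S'=\tp N_0\,\Omega-\Omega N_0.$$
The two contracted Lie algebroids form a Lie bialgebroid if and only if
\begin{equation}\label{critp}
\F_B(X,Y)=\ad_XS\Ll_Y-\ad_YS\Ll_X+(d_*X)S'(d_*Y)-(d_*Y)S'(d_*X).
\end{equation}
If $\rho\neq0$ on a dense set, this condition is $\F_B=0$.
\end{cor}
\bepf As $N$ is paired, (\ref{CJ}) holds with $P_u=\rho(Nu)$. These identities
determine the mixed products, so $\s_N$ is the double product of the two
contracted Lie algebroids. Such a product is Leibniz exactly when the pair is a
Lie bialgebroid \cite{LWX,Ro}. Apply Theorem \ref{main}(a) with $z=0$ and
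$R=\frac{\lambda^2}4I-B$. The last sentence follows from Lemma \ref{block}. \epf

\begin{cor}\label{poisson}
Let $(\sT M,\sT^*M)$ be the Lie bialgebroid of a Poisson tensor $\pi$. A Lie
bialgebroid-Nijenhuis structure (\ref{paired}) contracts it to a Lie bialgebroid
if and only if $\pi$ and $N_0^2+\Lambda\Omega$ are compatible.
\end{cor}
\bepf Here $d_*X=-\Ll_X\pi$, $S=0$ and $S'=0$. By (\ref{ab}),
$$\rho T_N(X,\cdot)|_{\sT^*M}=\alpha_X+\pi\beta_X=-C_X(\pi,B).$$
So compatibility is necessary by Lemma \ref{four}. If it holds, then
$\rho T_N=0$ as in the proof of Theorem \ref{main}. The $4$-form of Lemma
\ref{four} is then determined by its restriction to $\sT M$, which is a
complement to the image of $\rho^*$. That restriction is zero. \epf

\noindent
\textbf{Examples.} Each side of (\ref{critp}) can be nonzero while the other
vanishes.

\smallskip\noindent
\textbf{4.} Take $\pi=\partial_x\wedge\partial_y$ on $\R^2$,
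$N_0=\partial_x\otimes dx$, and $N=\mathrm{diag}(N_0,-\tp N_0)$. Both blocks are
constant in commuting frames, so they are Nijenhuis and $N$ is a Lie
bialgebroid-Nijenhuis structure. But $B\pi\neq\pi\,\tp B$, so the contraction is
not a Lie bialgebroid. This can also be seen directly. The contracted anchors
are $a'=N_0$ and $a'_*=-\pi\,\tp N_0$. The map $a'_*\,\tp a'$, which is
skew-symmetric for every Lie bialgebroid, here has rank one.

\smallskip\noindent
\textbf{5.} Let $E$ be the direct sum of the two Lie algebras $[h_i,x_i]=x_i$,
$i=1,2$, and let $E^*$ be abelian. Let $N_0$ be the projection onto the first
summand, $\Lambda=x_1\wedge x_2$, $\Omega=0$ and $\lambda=0$. Clearly $N$ is
outer Nijenhuis for $E$. We have
$\xi\s_N\eta=\Ll_{\Lambda\xi}\eta-\Ll_{\Lambda\eta}\xi$, and $T_N$ vanishes on
$E^*$ because $[x_1,x_2]=0$ and $N_0$ commutes with every $\ad_X$. At
$(h_1,h_2)$ the left-hand side of (\ref{critp}) is $0$ and the right-hand side
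is $x_1\wedge x_2$. So over a point the obstruction occurs even for a trivial
Lie bialgebra.

\begin{theo}\label{rigid}
Suppose that $\rho$ has rank at least two on a dense set. The following are
equivalent.
\begin{description}
\item{\rm(a)} Every Lie bialgebroid-Nijenhuis structure contracts $(E,E^*)$ to a
Lie bialgebroid.
\item{\rm(b)} Near each point of a dense open set, one of $E$ and $E^*$ has zero
bracket and zero anchor.
\end{description}
\end{theo}
\bepf The image of $\rho^*$ is isotropic, so $E$ has rank at least two. Under
(b) we have $\F_B=0$ for every $B$, and (a) follows from Corollary \ref{bialg}.

Assume (a). For any function $f$, the tensor $fI$ is Nijenhuis on every Lie
algebroid. Applying (a) to $\mathrm{diag}(fI,-fI)$ gives $\F_{f^2I}=0$.
Replacing $f$ by $f+1$ then gives $\F_{fI}=0$. The zero operation has symbol
$(fI,Df)$, so by Lemma \ref{block} this identity reads
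\begin{equation}\label{test}
d_*f\wedge[X,Y]+[X,d_*f]\wedge Y-[Y,d_*f]\wedge X+df(Y)\,d_*X-df(X)\,d_*Y=0.
\end{equation}

We claim that $dg$ and $d_*g$ cannot both be nonzero at a point $x$. Suppose
they are, and normalize $g(x)=0$.

If $E$ has rank at least three, take $f=g^2/2$ in (\ref{test}). At $x$ we get
$d_*g\wedge(dg(X)Y-dg(Y)X)=0$. So $d_*g\wedge Y=0$ for all $Y$ in the kernel of
$dg$. This is impossible, as the kernel has dimension at least two.

If $E$ has rank two, every tensor $n$ with $n^2=0$ is Nijenhuis. Indeed, where
$n\neq0$ there is a frame with $ne=0$ and $ne'=e$, and $T_n(e,e')=0$. The same
applies to $\tp n$. So (a) applies to $N_0=I+n$, $\Lambda=0$, $\Omega=0$. By
Lemma \ref{four} and (\ref{S3}), $\la QDg,Dg\ran=0$. Since $\la Dg,Dg\ran=0$,
this means $\la n\,d_*g,dg\ran=0$. That fails if the image of $n_x$ is a line
different from $\R\,d_*g$ and from the kernel of $dg$. The claim is proved.

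Thus $\sT_x^*M$ is the union of the kernels of $\tp a$ and $\tp a_*$, and one of
the anchors vanishes at $x$. Let $\rho$ have rank at least two at $x$. Since (a)
is symmetric in $E$ and $E^*$, we may assume that $a$ has rank at least two near
$x$, so that $a_*=0$ there. Evaluating (\ref{test}) on $\xi,\eta$ gives
$df\wedge[\xi,\eta]=0$ for all $f$. Hence $[\xi,\eta]=0$ near $x$. \epf

\section{Concluding remarks}
Where the anchor is nonzero, no compatibility between $N$ and the pairing has to
be assumed, since the Jacobi identity supplies one. The contraction is then
either a Courant-Jacobi algebroid for the original pairing, or it preserves a
contracted pairing, which may be degenerate. For a paired tensor on the double
of a Lie bialgebroid, the vanishing of the torsion on the two Dirac subbundles
leaves a single obstruction, and it is linear in $N^*N$.

Two cases remain open here. We do not classify the unpaired weak Nijenhuis
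tensors on open sets where the anchor vanishes, which is an algebraic problem
about quadratic Lie algebras. For anchors of rank at most one, Corollary
\ref{bialg} still decides each Lie bialgebroid-Nijenhuis structure, but we have
no analogue of Theorem \ref{rigid}. Example 5 shows that its statement would
have to change.

\begin{thebibliography}{99}
\bibitem{A} P.~Antunes, Poisson quasi-Nijenhuis structures with background,
\textit{Lett. Math. Phys.} \textbf{86} (2008), 33--45.
\bibitem{CGM} J.~F.~Cari\~nena, J.~Grabowski and G.~Marmo, Courant algebroid and
Lie bialgebroid contractions, \textit{J. Phys. A} \textbf{37} (2004),
5189--5202. Statements and numbering refer to arXiv:math/0402020.
\bibitem{CNN} R.~Caseiro, A.~De Nicola and J.~M.~Nunes da Costa, On Poisson
quasi-Nijenhuis Lie algebroids, arXiv:0806.2467.
\bibitem{G} J.~Grabowski, Courant-Nijenhuis tensors and generalized geometries,
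arXiv:math/0601761.
\bibitem{GM} J.~Grabowski and G.~Marmo, The graded Jacobi algebras and
(co)homology, \textit{J. Phys. A} \textbf{36} (2003), 161--181.
\bibitem{KS} Y.~Kosmann-Schwarzbach, Nijenhuis structures on Courant algebroids,
\textit{Bull. Braz. Math. Soc.} \textbf{42} (2011), 625--649.
\bibitem{KSM} Y.~Kosmann-Schwarzbach and F.~Magri, Poisson-Nijenhuis structures,
\textit{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{53} (1990), 35--81.
\bibitem{LSX} Z.~Liu, Y.~Sheng and X.~Xu, The Pontryagin class for pre-Courant
algebroids, \textit{J. Geom. Phys.} \textbf{104} (2016), 148--162.
\bibitem{LWX} Z.-J.~Liu, A.~Weinstein and P.~Xu, Manin triples for Lie
bialgebroids, \textit{J. Differential Geom.} \textbf{45} (1997), 547--574.
\bibitem{MM} F.~Magri and C.~Morosi, A geometrical characterization of
integrable Hamiltonian systems through the theory of Poisson-Nijenhuis
manifolds, Quaderno S/19, Milan, 1984.
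\bibitem{Ra} Z.~Ravanpak, NL bialgebras, arXiv:2404.17708.
\bibitem{Ro} D.~Roytenberg, Courant algebroids, derived brackets and even
symplectic supermanifolds, PhD thesis, Berkeley, 1999, arXiv:math/9910078.
\bibitem{Se} P.~\v Severa, Letters to Alan Weinstein about Courant algebroids,
arXiv:1707.00265.
\bibitem{SX} M.~Sti\'enon and P.~Xu, Poisson quasi-Nijenhuis manifolds,
\textit{Comm. Math. Phys.} \textbf{270} (2007), 709--725.
\end{thebibliography}

\end{document}
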